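# Perelman's asymptotic soliton theorem without a Harnack inequality or a curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perelman's Proposition 11.2, proved in detail by Ye, says that a nonflat κ-noncollapsed ancient Ricci flow with bounded nonnegative curvature operator blows down smoothly to a nonflat shrinking soliton. We prove this for every complete nonflat κ-noncollapsed ancient flow with $|Rm|\le\Lambda(R+|t|^{-1})$. The curvature need not be bounded, and no Harnack inequality or lower Ricci bound is assumed. In particular, nonnegative sectional curvature suffices. The key new estimate says that $R+|t|^{-1}$ at a single point controls the curvature radius at that point.

## 1. Introduction

We use backward time $\tau=-t$. An *ancient flow* is a smooth family $g(\tau)$, $\tau\ge0$, of complete metrics on a connected manifold $M^n$, $n\ge2$, with $\partial_\tau g=2Ric$. No curvature bound is part of the definition. Every ancient flow has $R\ge0$ [Ch]. Put
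$$P(x,\tau,r)=B_\tau(x,r)\times[\tau,\tau+r^2],\qquad \rho(x,\tau)=\sup\{r:|Rm|\le r^{-2}\text{ on }P(x,\tau,r)\}.$$
The flow is *κ-noncollapsed* if $\operatorname{vol}B_\tau(x,r)\ge\kappa r^n$ whenever $r\le\rho(x,\tau)$. We write $\ell$ and $V$ for Perelman's reduced distance and reduced volume, normalized so that $V=1$ on $\mathbb R^n$.

### Previous results

A smooth asymptotic soliton of a κ-noncollapsed ancient flow is known to exist under each of the following hypotheses.

1. Bounded nonnegative curvature operator (Perelman [P, 11.2]; Ye [Y2, Theorem 3.1]). By Brendle's Harnack inequality [Br], bounded nonnegative complex sectional curvature is enough.
2. A Type I bound $|Rm|\le C/\tau$ (Naber [N]; Cao–Zhang [CaZ]).
3. Bounded curvature on compact time intervals, $|Rm|\le CR$, and in addition the consequence $|\nabla\ell|^2+R\le C\ell/\tau$ of Hamilton's trace Harnack inequality (Ma–Zhang [MZ]).

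The recent account [DWZ, §1] likewise lists the Type I case and the Harnack case as the known ones. Cheng–Zhang [CZ1] and Chan–Ma–Zhang [CMZ] identify the limit when local curvature bounds or smooth convergence of the blow-down are assumed. Boundedness of curvature has been removed in some special classes by classification [CL, L]. Under an entropy bound, Bamler [B] constructs blow-down limits in general, but these can be singular.

### New results

**Theorem A.** *Let $(M^n,g(\tau))$ be a κ-noncollapsed ancient flow, not identically flat, with*
$$|Rm|\le\Lambda\,(R+1/\tau)\quad\text{on }M\times(0,\infty).\tag{1.1}$$
*Let $\ell$ be based at any point $(p,0)$. Then $\ell(\cdot,\tau)$ attains its minimum, which is at most $n/2$.*

*Let $\tau_k\to\infty$, and let $x_k$ be minimum points of $\ell(\cdot,\tau_k)$, or any points with $\ell(x_k,\tau_k)$ bounded. Then a subsequence of $(M,\tau_k^{-1}g(\tau_k\tau),x_k)$ converges smoothly, for $\tau\in(0,\infty)$, to a complete nonflat gradient shrinking soliton $(M_\infty,g_\infty(\tau),x_\infty)$. The functions $\ell(\cdot,\tau_k\tau)$ converge locally uniformly to a smooth function $\ell_\infty$ with*
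$$Ric+\nabla^2\ell_\infty=\frac{g_\infty}{2\tau},\qquad |\nabla\ell_\infty|^2+R=\frac{\ell_\infty}{\tau}.$$
*Moreover,*
$$\int_{M_\infty}(4\pi\tau)^{-n/2}e^{-\ell_\infty}=\lim_{s\to\infty}V(s)\ge c(n,\kappa,\Lambda)>0.$$

This contains cases 1–3. Compared with case 3, it removes both the Harnack-type hypothesis and the curvature bound.

Neither noncollapsing nor (1.1) can be dropped. The cigar satisfies (1.1), and its blow-down collapses. The static Eguchi–Hanson flow is κ-noncollapsed, and its blow-down is $\mathbb R^4/\mathbb Z_2$.

The Harnack inequality is replaced by the following estimate.

**Theorem B.** *Let $b\in\{0,1\}$ and $w=R+b/\tau$. If a κ-noncollapsed ancient flow satisfies $|Rm|\le\Lambda w$ on $M\times(0,\infty)$, then*
$$\rho^{-2}\le C(n,\kappa,\Lambda)\,w\quad\text{on }M\times(0,\infty).$$

**Corollary C.** *Suppose a nonflat κ-noncollapsed ancient flow has nonnegative sectional curvature, or has nonnegative isotropic curvature with $n\ge5$, or is Kähler with nonnegative holomorphic sectional curvature. Then the conclusions of Theorem A hold. Also $|\nabla R|\le CR^{3/2}$ and $|\partial_\tau R|\le CR^2$, with $C=C(n,\kappa)$.*

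**Corollary D.** *In Theorem A, assume also that the curvature is bounded on compact time intervals.*

*(a) Perelman's entropy satisfies $\nu(g(\tau))\ge-C(n,\kappa,\Lambda)$ for all $\tau$.*

*(b) If $Ric\ge0$, then every time slice has asymptotic volume ratio zero.*

Part (a) removes the Harnack-type hypothesis from the implication "noncollapsed implies bounded entropy" of [MZ]. Part (b) extends [P, 11.4] and decides the dichotomy of [DWZ, Theorem 1.4] under (1.1).

### Method

If Theorem B fails, we obtain an incomplete flat limit. Dividing the curvature by a small constant gives a solution $W$ of the heat equation on this limit. It satisfies the second Bianchi identity, and its trace blows up at least like $\rho^{-2}$ at the boundary. A Brownian motion argument shows that the limit develops injectively onto the complement of a small closed subset of Euclidean spacetime. The Bianchi identity then forces $W$ to extend smoothly across that set, which must therefore be empty. This contradicts a pseudolocality estimate.

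We freely use Shi's local derivative estimates, the Cheeger–Gromov–Taylor injectivity radius bound, Cheeger–Gromov–Hamilton compactness, and local linear parabolic theory.

## 2. Preliminaries

### 2.1. Curves and point selection

The function $\rho$ is continuous with values in $(0,\infty]$, and it is 1-Lipschitz on each time slice. There is $\theta=\theta(n)\in(0,1/10)$ such that
$$\rho(z)\ge r\ \Longrightarrow\ \rho\ge r/2\text{ on }P(z,\theta r).\tag{2.1}$$

Curves are absolutely continuous and parametrized by increasing $\tau$. Perelman's distance estimate [P, Lemma 8.3(b)] needs curvature bounds only near the two endpoints. It gives
$$\frac d{d\tau}d_\tau(\gamma_1,\gamma_2)\le C_n\sum_{j=1,2}\big(|\gamma_j'|+\rho(\gamma_j,\tau)^{-1}\big)\quad\text{a.e.}\tag{2.2}$$

Call $\int(|\gamma'|+\rho^{-1})\,d\tau$ the *cost* of $\gamma$. Let $N(z,r)$ be the set of spacetime endpoints of curves from $z$ with cost at most $r$ and duration at most $r^2$. If $z'\in N(z,r)$, then $N(z',r')\subset N(z,r+r')$.

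Comparing with a constant curve in (2.2) shows that $N(z,r)$ lies in a set of the form $\{\tau\le T,\ d_\tau(x_0,\cdot)\le D\}$. Such a set is compact, because $g$ is smooth and each $g(\tau)$ is complete. Thus **$N(z,r)$ is relatively compact**.

**Lemma 2.1.** *Let $F$ be a set of spacetime points at which $\rho<\infty$, let $z\in F$, and let $A\ge1$. There is $y\in F\cap N(z,2A\rho(z))$ with $\rho(y)\le\rho(z)$ such that $\rho>\rho(y)/2$ on $F\cap N(y,A\rho(y))$.*

*Proof.* Start at $z$, and replace the current point by a violating point as long as one exists. Each step at least halves $\rho$. Hence all the points lie in $N(z,2A\rho(z))$, where $\rho$ has a positive lower bound. So the process stops. ∎

### 2.2. Reduced geometry

Fix a base point and measure $\tau$ from its time. Put
$$\mathcal L(\gamma)=\int_0^\tau\sqrt\sigma\,(R+|\gamma'|^2)\,d\sigma .$$
Let $L(q,\tau)$ be the infimum of $\mathcal L$ over curves from the base point to $(q,\tau)$. Set $\ell=L/(2\sqrt\tau)$, $\bar L=2\sqrt\tau L$ and $v=(4\pi\tau)^{-n/2}e^{-\ell}$. By Cauchy–Schwarz,
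$$\int_0^\tau(|\gamma'|+\sqrt R)\,d\sigma\le\big(4\sqrt\tau\,\mathcal L(\gamma)\big)^{1/2}.\tag{2.3}$$

Call the base point *$H$-proper* if all curves from it with duration $\tau\le H$ and $2\sqrt\tau\,\mathcal L\le H$ lie in one compact set. Call it *proper* if this holds for every $H$.

We use two standard sets of facts from [P, §7]; see also [Y1] and [MT, Chapter 6]. They are proved by variational computations along minimizers. Global curvature hypotheses serve only to confine curves to compact sets; compare [CZ2].

**(L1)** Let $\Omega(\tau)$ be the set of initial vectors $\xi=\lim_{\sigma\to0}\sqrt\sigma\,\gamma'$ of $\mathcal L$-geodesics that exist and minimize on $[0,\tau]$. Let $j(\xi,\tau)$ be $v$ times the Jacobian of the $\mathcal L$-exponential map. While the geodesic minimizes, $j$ is nonincreasing and at most $\pi^{-n/2}e^{-|\xi|^2}$. Hence
$$V(\tau):=\int_{\Omega(\tau)}j(\xi,\tau)\,d\xi$$
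is nonincreasing and at most 1. If every point of a measurable set $E$ is reached by a minimizer at time $\tau$, then $V(\tau)\ge\int_Ev$. For a proper base point, $V=\int_Mv$.

**(L2)** Suppose the base point is $H$-proper. On $\{\bar L<H,\ 0<\tau<H\}$, minimizers exist and $\ell$ is locally Lipschitz. Almost everywhere, $\nabla\ell$ is the terminal velocity of the minimizer. Moreover,
$$2\ell_\tau+|\nabla\ell|^2-R+\ell/\tau=0\quad\text{a.e.},\tag{2.4}$$
$$m:=-(\partial_\tau-\Delta+R)v\ge0\quad\text{as a distribution},\tag{2.5}$$
$$2\Delta\ell-|\nabla\ell|^2+R+(\ell-n)/\tau\le0\quad\text{weakly on each slice},\tag{2.6}$$
$$(\partial_\tau+\Delta)\bar L\le2n\quad\text{in the sense of upper barriers}.\tag{2.7}$$
For a proper base point, $\ell(\cdot,\tau)$ has compact sublevel sets, and (2.7) gives $\min\ell(\cdot,\tau)\le n/2$.

**Lemma 2.2** (Perelman). *Suppose that on an open subset of spacetime a locally Lipschitz function $\ell$ satisfies (2.4) and equality in (2.5). Then $\ell$ is smooth and*
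$$Ric+\nabla^2\ell=\frac g{2\tau},\qquad|\nabla\ell|^2+R=\frac\ell\tau,\qquad\ell_\tau=-|\nabla\ell|^2.\tag{2.8}$$

*Proof.* Smoothness is parabolic regularity. The two equations give equality in (2.6). The pointwise identity [P, 9.1],
$$(\partial_\tau-\Delta+R)\Big[\big(\tau(2\Delta\ell-|\nabla\ell|^2+R)+\ell-n\big)v\Big]=-2\tau\Big|Ric+\nabla^2\ell-\frac g{2\tau}\Big|^2v,$$
gives the first equation. Its trace, equality in (2.6), and (2.4) give the other two. ∎

**Lemma 2.3.** *For a proper base point:*

*(a) $m(M\times(\tau_1,\tau_2))\le V(\tau_1)-V(\tau_2)$ for $0<\tau_1<\tau_2$;*

*(b) $\int_M\ell\,v\le n$ at each time;*

*(c) if $V\equiv1$, the flow is flat.*

*Proof.* Let $\chi:[0,\infty)\to[0,1]$ be smooth, nonincreasing and compactly supported.

(a) By (2.4), $L_\tau+\langle\nabla L,\nabla\ell\rangle=\sqrt\tau(R+|\nabla\ell|^2)\ge0$. The Lipschitz function $\chi(L)$ has compact support in $M\times[\tau_1,\tau_2]$. Testing (2.5) with it gives
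$$\iint\chi(L)\,dm=-\Big[\int\chi(L)v\Big]_{\tau_1}^{\tau_2}+\iint\chi'(L)\sqrt\tau\,(R+|\nabla\ell|^2)\,v .$$
The last term is nonpositive. Let $\chi\uparrow1$.

(b) Testing (2.6) with $\chi(\ell)v$ gives
$$\int\Big((\chi-2\chi')|\nabla\ell|^2+\chi R+\chi\,\frac{\ell-n}\tau\Big)v\le0 .$$
Hence $\int\chi(\ell)\,\ell v\le n$. Let $\chi\uparrow1$.

(c) By (a) and Lemma 2.2, (2.8) holds. At the spatial base point $p$, the function $\ell(p,\tau)$ is nonnegative and nonincreasing, and it tends to $0$ as $\tau\to0$. So $\ell(p,\tau)=0$, and $R(p,\tau)=0$ for all $\tau$. The strong maximum principle gives $R\equiv0$ and $Ric\equiv0$. Then $\nabla^2\ell=g/2\tau$, and a complete manifold carrying such a function is Euclidean. ∎

### 2.3. A removable singularity lemma

On $\mathbb R^n\times\mathbb R$, let $\Box=-\partial_\tau-\Delta$ be the forward heat operator. Call $f$ *caloric* if $\Box f=0$. We write $S_\tau$ for the time slices of a set $S$.

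**Lemma 2.4.** *Let $O\subset\mathbb R^n\times\mathbb R$ be open, and let $S\subset O$ be relatively closed with $\mathcal H^{n-2}(S_\tau)=0$ for every $\tau$. Let $U\in L^1_{loc}(O)$ be nonnegative and caloric on $O\setminus S$, with $U\to\infty$ at every point of $S$. Let $\alpha$ be a time-dependent spatial 2-form on $O\setminus S$. Suppose that $\alpha$ is closed on each slice, that its coefficients are caloric, and that $|\alpha_{jk}|\le\Lambda U$. Then $\alpha$ extends smoothly to $O$.*

*Proof.* Let $f$ be $U$ or $2\Lambda U+\alpha_{jk}$. For each constant $A$, the function $\min(f,A)$ is supercaloric off $S$ and constant near $S$. Letting $A\to\infty$ gives $\Box f\ge0$ on $O$. Therefore $\mu_{jk}:=\Box\alpha_{jk}$ is a signed Radon measure supported in $S$.

Locally, $\alpha_{jk}$ is the heat potential of a finite measure plus a smooth function. The spatial gradient of the heat kernel is locally integrable in spacetime, so the distributional spatial derivatives of $\alpha$ lie in $L^1_{loc}$. Since $S$ is null, $d\alpha=0$ holds as a distribution on $O$. Hence $d\mu=0$.

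On a relatively compact cylinder, disintegrate $\mu=\int\mu^\tau\,d\lambda(\tau)$, where $\lambda$ is the time marginal of $\sum|\mu_{jk}|$. Test $d\mu=0$ with products of a function of $\tau$ and a member of a countable $C^1$-dense family of spatial test functions. This shows that, for $\lambda$-almost every $\tau$, the measure-valued form $\mu^\tau$ is closed. It is concentrated on $S_\tau$.

We show $\mu^\tau=0$ by the projection argument behind Federer's support theorem [F, 4.1.20]. If $n=2$, then $S$ is empty, so let $n\ge3$. For a spatial test function $\psi$, let $\zeta$ be the push-forward of $\psi\mu^\tau_{12}$ under $\xi\mapsto(\xi_3,\dots,\xi_n)$. For $\eta=\eta(\xi_3,\dots,\xi_n)$ and $j\ge3$, closedness gives
$$\int\partial_j\eta\,d\zeta=-\int\eta\,\big(\partial_j\psi\,d\mu^\tau_{12}+\partial_1\psi\,d\mu^\tau_{2j}+\partial_2\psi\,d\mu^\tau_{j1}\big).$$
So the derivatives of $\zeta$ are finite measures, and $\zeta$ is a $BV$ function on $\mathbb R^{n-2}$. It is concentrated on the projection of $S_\tau$, which is Lebesgue null. Thus $\zeta=0$, and in particular $\int\psi\,d\mu^\tau_{12}=0$.

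The same argument applies to every component. So $\Box\alpha=0$ on $O$, and $\alpha$ is smooth. ∎

## 3. Proof of Theorem B

Suppose the theorem fails. Then there are $\delta_i\to0$ and flows $(M_i,g_i)$, with the same $n,\kappa,\Lambda,b$, for which $F_i=\{w<\delta_i\rho^{-2}\}$ is nonempty. Apply Lemma 2.1 to $F_i$ with $A=\delta_i^{-2}$. Rescale and translate time so that the selected point is $y_i=(x_i,0)$ and $\rho(y_i)=1$.

Now $w=R+b/(\tau+T_i)$ for some $T_i>0$, and $b/T_i\le w(y_i)<\delta_i$. A point of $N(y_i,\delta_i^{-2})$ either has $\rho>1/2$ or lies outside $F_i$. Hence
$$\rho^{-2}\le4+w/\delta_i\le5+R/\delta_i\quad\text{on }N(y_i,\delta_i^{-2}).\tag{3.1}$$

### Step 1. The curvature radius cannot grow suddenly

The next lemma is a form of pseudolocality. See [CZ2, HP] for pseudolocality theorems without curvature bounds. We give a direct proof, using the localization idea of [P, 8.2].

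**Lemma 3.1.** *There is $K\ge1$ such that the following holds for all large $i$. If $z\in N(y_i,\delta_i^{-1})$ and $\rho(z)\le1$, then $\rho\le K\rho(z)$ on $P(z,\theta\rho(z))$.*

*Proof.* Suppose not. Pass to a subsequence, rescale and translate time so that the offending points are $z_i=(o_i,0)$, with $\rho(z_i)=1$ and $\sup_{P(z_i,\theta)}\rho\to\infty$. This rescaling enlarges lengths, so $\rho^{-2}\le5+R/\delta_i$ holds on $N(z_i,\delta_i^{-1})$.

By (2.1), $\rho(o_i,\tau)\ge1/2$ for $0\le\tau\le\theta^2$, and $\rho(o_i,\theta^2)\to\infty$. So on $[\theta^2,\infty)$ the flows pointed at $o_i$ converge to a static complete flat manifold. By noncollapsing it has Euclidean volume growth, so it is $\mathbb R^n$.

*Claim. Fix $A$ and points $z_i^*=(x_i^*,\tau_i^*)\in N(z_i,A)$. The reduced volumes based at $z_i^*$ satisfy $V_i(s)\to1$ for every $s>0$.*

Fix $H$. Consider a curve from $z_i^*$ with duration $s\le H$ and $2\sqrt s\,\mathcal L\le H$. As long as it stays in $N(z_i,\delta_i^{-1})$, (2.3) bounds its cost by $3H+(2H/\delta_i)^{1/2}$. This is $o(\delta_i^{-1})$, so for large $i$ the curve never leaves that set. Thus $z_i^*$ is $H$-proper for large $i$.

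By (2.2), $d_{\tau_i^*}(o_i,x_i^*)\le C_A$. Choose a smooth nondecreasing function $\varphi$ with $\varphi=0$ on $[0,1]$ and $\varphi(d)=d-2$ for $d\ge3$. Put
$$h(q,s)=\bar L(q,s)+\varphi\big(d_{\tau_i^*+s}(o_i,q)\big),\qquad0<s\le1 .$$
We have $\rho(o_i,\cdot)\ge1/2$ at these times. So [P, Lemma 8.3(a)] gives $(\partial_s+\Delta)d\le C_n$, in the sense of upper barriers, where $d\ge1$. With (2.7) this gives $(\partial_s+\Delta)h\le C_n$ on $\{h<H\}$.

The sublevel sets of $h$ are relatively compact, and $\limsup_{s\to0}h(x_i^*,s)\le C_A$. Take $H$ large in terms of $A$. The maximum principle then gives $\min h(\cdot,1)\le C_A'$. So there are points $q_i$, at bounded distance from $o_i$, with $L(q_i,1)\le C_A'$.

From time $\tau_i^*+1$ on, the flows converge to $\mathbb R^n$. Continue a minimizer to $q_i$ by Euclidean $\mathcal L$-geodesics. For fixed $s>1$ we obtain
$$L(q,s)\le C_A'+\frac{|q-q_i|^2}{2(\sqrt s-1)}+o(1),$$
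uniformly for $q$ at bounded distance from $q_i$. For large $i$ these points are reached by minimizers. By (L1),
$$\liminf_iV_i(s)\ge e^{-C_A'/(2\sqrt s)}\,(1-s^{-1/2})^{n/2}.$$
The right side tends to 1 as $s\to\infty$. Monotonicity proves the claim.

Now apply Lemma 2.1 at $z_i$ with $F=\{\rho<\infty\}$, and let $A=A_i\to\infty$ slowly. By the claim and a diagonal argument, we obtain points $z_i^*$ with
$$\rho(z_i^*)\le1,\qquad \rho>\tfrac12\rho(z_i^*)\ \text{ on }N(z_i^*,A_i\rho(z_i^*)),\qquad V_i(A_i)\to1 .$$
Rescale and translate so that $z_i^*=(x_i^*,0)$ and $\rho(z_i^*)=1$. The closure of $N(z_i^*,A_i)$ contains $\{0\le\tau\le A_i/4,\ d_\tau(x_i^*,\cdot)\le A_i/4\}$, as one sees by waiting at $x_i^*$ and then moving quickly along a geodesic. So a subsequence converges to an ancient flow with bounded curvature. It is not flat, since $\rho(z_i^*)=1$.

For each initial vector, the $\mathcal L$-geodesics and their Jacobians converge, and a limit of minimizers is a minimizer. By the Gaussian bound in (L1) and Fatou's lemma, the limit has $V(s)\ge\limsup V_i(s)=1$ for all $s$. Its base point is proper, by (2.3) and the curvature bound. This contradicts Lemma 2.3(c). ∎

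### Step 2. The flat limit

Return to the normalization (3.1). Fix a nonprincipal ultrafilter on $\mathbb N$. For the rest of this section, limits and statements about large $i$ are understood along it. Put $u_i=w/\delta_i$ and $X=\mathbb R^n\times(0,\infty)$.

A *chart* consists of an open cylinder $B\times I\subset X$, where $B$ is a ball, and embeddings $\phi_i:B\to M_i$. We require that, on compact subsets of $B\times I$, the metrics $\phi_i^*g_i(\tau)$ converge smoothly to the Euclidean metric and the functions $u_i\circ\phi_i$ are uniformly bounded.

Two charts $(\phi_i)$ and $(\psi_i)$ *agree* at a common point $(\xi,\tau)$ if $\psi_i^{-1}\circ\phi_i$ is defined near $\xi$ and converges there to the identity. Limits of transition maps are Euclidean isometries, so the set of agreement is open and closed in the overlap. The overlap is convex. Hence **two charts that agree at one point agree on their whole overlap**.

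It follows that the space $E$ of germs of charts is Hausdorff, and that the projection $\pi:E\to X$ is a local homeomorphism. Each chart is a section of $\pi$, and lifts of paths are unique. Each component of $E$ is second countable, by the Poincaré–Volterra theorem.

Define on $E$
$$W=\lim\delta_i^{-1}\phi_i^*Rm,\qquad U=\lim u_i\circ\phi_i,\qquad r=\lim\min(1,\rho\circ\phi_i).$$
The function $r$ is well defined because $\rho$ is 1-Lipschitz in space. It is locally bounded below by positive constants.

The tensors $\delta_i^{-1}Rm$ are bounded by $\Lambda u_i$. They solve the linear parabolic system $(\partial_t-\Delta)Y=Rm*Y$, whose zeroth order coefficients tend to zero smoothly. By interior estimates they converge smoothly in each chart. Using the second Bianchi identity, we get
$$\Box W=0,\qquad dW=0,\qquad|W|\le\Lambda U,\qquad U=\operatorname{scal}(W)+\lim\frac b{\delta_iT_i}.\tag{3.2}$$
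Here $d$ acts on the first two indices, and $\operatorname{scal}$ is the scalar curvature contraction. The last limit is a constant in $[0,1]$. In particular $U$ is caloric.

**Lemma 3.2.** *There is $a=a(n,\kappa)\in(0,\theta/4)$ with the following property. For every germ $e$ over $(\xi,\tau)$, there is a chart $Z(e)$ on*
$$B(\xi,ar(e))\times(\tau,\tau+a^2r(e)^2)$$
*that agrees on the overlap with any representative of $e$.*

*Proof.* We have $\rho(\phi_i(\xi),\tau)\ge r(e)/2$ for large $i$. Take $g_i(\tau)$-normal coordinates at $\phi_i(\xi)$, using the frame obtained by orthonormalizing $d\phi_i$. By noncollapsing and Shi's estimates, for small $a$ these coordinates are embeddings on the ball of radius $2ar(e)$. The pulled-back flows converge smoothly for times in $[\tau,\tau+4a^2r(e)^2]$.

The function $w$ is nonnegative, and
$$0\le(\partial_t-\Delta)w=2|Ric|^2+\frac b{(\tau+T_i)^2}\le C\,(|Rm|+\delta_i)\,w .$$
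So $u_i$ solves a linear heat equation with bounded potential. It is bounded at $(\phi_i(\xi),\tau)$, which lies at the latest forward time of the cylinder. The local parabolic Harnack inequality bounds $u_i$ on compact subsets of the open cylinder.

On these sets $|Rm|\le\Lambda\delta_iu_i\to0$. So the limit flow is flat and static, up to and including time $\tau$. In normal coordinates it is therefore Euclidean. Finally, $\phi_i^*g_i(\tau)$ tends to the Euclidean metric, so these coordinates agree with $\phi_i$ near $\xi$ in the limit. ∎

The same construction applies at $y_i$, where $\rho=1$ and $u_i\le1$. It gives a *base chart* on $B(0,a)\times(0,a^2)$ with $\phi_i(0)=x_i$. Let $\tau_0=a^2/4$, and let $e_0$ be the germ of the base chart at $(0,\tau_0)$.

A *path* is a continuous map $\omega:[\tau_0,T]\to\mathbb R^n$ with $T>\tau_0$ and $\omega(\tau_0)=0$. It is *good* if its graph has a lift $\tilde\omega$ to $E$ starting at $e_0$. It is *ε-good* if also $r\ge\varepsilon$ along $\tilde\omega$. Every good path is ε-good for some $\varepsilon>0$.

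Suppose $\omega$ is ε-good. For each $\tau>\tau_0$, consider the charts $Z(\tilde\omega(\sigma))$ with $\sigma<\tau$ close to $\tau$. They all have germ $\tilde\omega(\tau)$ at $(\omega(\tau),\tau)$, so they agree with each other. Together with the base chart, they define a continuous section of $\pi$ over the tube $\{|\xi-\omega(\tau)|<a\varepsilon\}$. Consequently:

**(S)** Every path at uniform distance less than $a\varepsilon$ from an ε-good path is good, and its lift depends continuously on it.

Let $E^+$ be the set of terminal germs of good paths. For $e\in E^+$, all germs of $Z(e)$ lie in $E^+$. Every terminal germ belongs to $Z(e)$ for a slightly earlier germ $e$ of the lift. So $E^+$ is open.

Cover a lift by finitely many charts and follow a polygonal approximation through them. This shows that the points of $M_i\times[0,\infty)$ representing a given $e\in E^+$ lie in $N(y_i,A)$, with $A$ independent of $i$. Hence (3.1) and Lemma 3.1 give
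$$r^{-2}\le4+U\ \text{ on }E^+,\qquad\qquad r\le K\,r(e)\ \text{ on }Z(e)\text{ for }e\in E^+.\tag{3.3}$$

### Step 3. The projection is injective on $E^+$

Let $\beta$ be Brownian motion in $\mathbb R^n$ with generator $\Delta$ and $\beta(\tau_0)=0$. Since $(\partial_\tau+\Delta)U=0$, the process $U(\tilde\beta)$ is a nonnegative local martingale up to the lifetime of the lift.

By Lemma 3.2, a lift along which $r\ge\varepsilon$ can always be continued. So if $\beta|_{[\tau_0,T]}$ is not ε-good, then $r<\varepsilon$ at some point of its lift. For small $\varepsilon$, (3.3) gives $U>\varepsilon^{-2}-4$ at that point. The maximal inequality yields, for small $\varepsilon$,
$$\mathbb P\big(\beta|_{[\tau_0,T]}\text{ is not ε-good}\big)\le\frac{U(e_0)}{\varepsilon^{-2}-4}\le C\varepsilon^2.\tag{3.4}$$
In particular $\beta$ is almost surely good. Since Wiener measure has full support, good paths are dense.

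**Lemma 3.3.** *The map $\pi|_{E^+}$ is injective.*

*Proof.* Let $\omega_0,\omega_1$ be good paths on $[\tau_0,T]$ with the same endpoint. By (S) we may take them piecewise linear without changing their terminal germs. Put $h=\omega_1-\omega_0$, so that $h(T)=0$.

By the Cameron–Martin theorem, the law of $\beta+sh$ has a density with respect to Wiener measure. This density is bounded in $L^4$, uniformly for $s\in[0,1]$. Hölder's inequality and (3.4) give
$$\mathbb P(\beta+sh\text{ is not ε-good})\le C_h\varepsilon^{3/2}.$$
Use this for a grid of $O(1/\varepsilon)$ values of $s$, chosen so that consecutive paths are at distance less than $a\varepsilon$. By (S), with probability at least $1-C\varepsilon^{1/2}$ all the paths $\beta+sh$, $0\le s\le1$, are good. Letting $\varepsilon\to0$, this holds almost surely.

These paths form a homotopy with fixed endpoints, and the fibres of $\pi$ are discrete. So, by (S), $\beta$ and $\beta+h$ almost surely have the same terminal germ.

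Choose such a $\beta$ uniformly close to $\omega_0$. Then $\beta+h$ is equally close to $\omega_1$. By (S), charts representing the terminal germs of $\omega_0$ and $\omega_1$ agree at $(\beta(T),T)$. So they agree on their overlap, and the two terminal germs coincide. ∎

Identify $E^+$ with an open set $D\subset O:=\mathbb R^n\times(\tau_0,\infty)$, and put $S=O\setminus D$. Since $\beta$ is almost surely good, every slice $S_T$ is Lebesgue null. By Fatou's lemma, $\mathbb E\,U(\beta(T),T)\le U(e_0)$. The law of $\beta(T)$ has a positive Gaussian density, so
$$U(\cdot,T)\in L^1_{loc}(\mathbb R^n)\ \text{ for every }T>\tau_0,\qquad U\in L^1_{loc}(O).\tag{3.5}$$

### Step 4. The set $S$ is empty

**Lemma 3.4.** *Let $(\xi_0,T)\in S$ and $0<d<\sqrt{T-\tau_0}$. Then*
$$U\ge\Big(\frac a{2K^2d}\Big)^2-4\quad\text{on }D\cap\big(B(\xi_0,d)\times(T-d^2,T+d^2)\big).$$

*Proof.* Good paths are dense and $U$ is continuous on $D$. So it suffices to consider endpoints $(\omega(\tau),\tau)$ of good paths that stay in $B(\xi_0,d)$ during $[T-d^2,\tau]$.

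Write $r(\sigma)=r(\tilde\omega(\sigma))$. We have $r(T-d^2)\le d/a$, since otherwise the cylinder of $Z(\tilde\omega(T-d^2))$ would contain $(\xi_0,T)$.

Choose a partition $T-d^2=\sigma_0<\dots<\sigma_J=\tau$ so fine that $\tilde\omega(\sigma_{j+1})$ belongs to $Z(\tilde\omega(\sigma_j))$. By (3.3), $r(\sigma_{j+1})\le Kr(\sigma_j)$.

If no $r(\sigma_j)$ reaches $2d/a$, then $r(\tau)<2d/a$. Otherwise take the first $j$ with $r(\sigma_j)\ge2d/a$. Then $r(\sigma_j)\le2Kd/a$, and the rest of the lift lies in $Z(\tilde\omega(\sigma_j))$. In either case $r(\tau)\le2K^2d/a$. Now use the first inequality of (3.3). ∎

The lemma shows that $U\to\infty$ at every point of $S$. It also gives
$$U(\xi,T)\ge c\operatorname{dist}(\xi,S_T)^{-2}-4$$
for $\xi\notin S_T$ near $S_T$. By (3.5), the function $\operatorname{dist}(\cdot,S_T)^{-2}$ is locally integrable. Since $S_T$ is null, its $d$-neighbourhood has volume $o(d^2)$ in each fixed ball. Hence $\mathcal H^{n-2}(S_T)=0$ for every $T$.

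By (3.2), Lemma 2.4 applies to each 2-form obtained by fixing the last two indices of $W$. So $W$ extends smoothly across $S$, and therefore so does $U$. Since $U\to\infty$ at $S$, we conclude that $S=\emptyset$.

### Step 5. The contradiction

Let $\tau_1=a^2/2$. Lemma 3.1, applied at $y_i$, gives $\rho(x_i,\tau_1)\le K$. So there are points $(q_i,\sigma_i)\in P(x_i,\tau_1,2K)$ with $|Rm|(q_i,\sigma_i)\ge(2K)^{-2}$.

Using the base chart and the metric $g_i(\tau_1)$, write $q_i=\exp_{x_i}(d\phi_i\,\xi_i)$ with $\xi_i$ bounded. Let $\xi=\lim\xi_i$ and $\sigma=\lim\sigma_i$.

Since $D=O$, the segments $[0,\xi]\times\{\tau_1\}$ and $\{\xi\}\times[\tau_1,\sigma]$ are covered by finitely many agreeing charts, beginning with the base chart. The geodesics from $x_i$ to $q_i$ converge through these charts to the first segment. The curves $\{q_i\}\times[\tau_1,\sigma_i]$ converge to the second. Thus $|Rm|(q_i,\sigma_i)\to0$, a contradiction. Theorem B is proved. ∎

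## 4. Proof of Theorem A

Put $w=R+1/\tau$. Unless stated otherwise, constants depend only on $n,\kappa,\Lambda$. Theorem B, Shi's estimates and the evolution equation of $R$ give
$$\rho^{-2}\le Cw,\qquad|\nabla^jRm|\le C_jw^{1+j/2},\qquad|\nabla w|\le Cw^{3/2},\qquad|w_\tau|\le Cw^2.\tag{4.1}$$

### Step 1. Estimates for $\ell$

By (4.1) and (2.3), a curve from $(p,0)$ of duration $\tau$ has cost at most $C(\sqrt\tau\,\mathcal L)^{1/2}+C\sqrt\tau$. So $(p,0)$ is proper, and §2.2 applies on all of $M\times(0,\infty)$. In particular $\min\ell(\cdot,\tau)$ is attained and is at most $n/2$. Applying (2.2) to two minimizers gives
$$d_\tau(q,q')\le C\sqrt\tau\,\Big(1+\sqrt{\ell(q,\tau)}+\sqrt{\ell(q',\tau)}\Big).\tag{4.2}$$

Let $\gamma$ be a minimizer ending at $(q,\tau)$. The $\mathcal L$-geodesic equation gives
$$\frac d{d\sigma}|\gamma'|^2=\langle\nabla R,\gamma'\rangle-\frac{|\gamma'|^2}\sigma-2Ric(\gamma',\gamma').$$
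Put $Q=w+|\gamma'|^2$ along $\gamma$. By (4.1), $|Q'|\le CQ^2$, that is, $|(\log Q)'|\le CQ$. Also
$$\int_{\tau/2}^\tau Q\,d\sigma\le\log2+2\sqrt2\,\ell(q,\tau).$$
Compare $Q(\tau)$ with the minimum of $Q$ on $[\tau/2,\tau]$. This gives
$$\tau\big(w+|\nabla\ell|^2\big)\le e^{C(1+\ell)}.\tag{4.3}$$
The bound on $w$ holds everywhere, and the bound on $\nabla\ell$ almost everywhere.

### Step 2. A spacetime limit

Following an idea of Kleiner–Lott [KL], consider the metric
$$G=w\,g+w^2d\tau^2\quad\text{on }M\times(0,\infty).$$
It is invariant under parabolic rescaling.

Rescale so that $w(x,\tau)=1$ at a given point; then $\tau\ge1$. By (4.1), $1/2\le w\le2$ on $B_\tau(x,c)\times(\tau-c,\tau+c)$. By noncollapsing, this set has normal coordinates in which $g$ and $w$ have uniform bounds on all derivatives. So $G$ is complete and has bounded geometry. The tensors $wg$, $w^{-1}\partial_\tau$, $d\log w$ and $d\log\tau$ are bounded together with all their $G$-derivatives.

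By (4.3) and (2.4),
$$|d\ell|_G\le\sqrt\tau\,|\nabla\ell|+\tau|\ell_\tau|\le e^{C_1(1+\ell)}.$$
Hence $e^{-C_1\ell}$ is globally $G$-Lipschitz.

Use a subscript $k$ for the rescaling by $\tau_k^{-1}$. By (4.3), $w_k(x_k,1)$ is bounded above, and it is at least 1. So a subsequence of the spacetimes, pointed at $(x_k,1)$, converges smoothly to a complete connected manifold $(\mathcal M,G,z_\infty)$. The objects $\tau$, $w$, $\partial_\tau$ and $g$ converge as well.

The identities $d\tau(\partial_\tau)=1$, $\partial_\tau g=2Ric$, $w=R+1/\tau$ and $G=wg+w^2d\tau^2$ pass to the limit. So $\mathcal M$ is locally a Ricci flow.

Let $\Psi_k$ be the approximating embeddings. On a relatively compact product region containing time $\tau_*$, we may replace $\Psi_k$ by
$$(x,\tau)\mapsto\big(\operatorname{pr}_M\Psi_k(x,\tau_*),\,\tau\big).\tag{4.4}$$
Since $\tau$ and $\partial_\tau$ converge smoothly, this changes $\Psi_k$ by maps tending smoothly to the identity. So on product regions we have ordinary smooth convergence of Ricci flows.

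By Arzelà–Ascoli we may assume that $e^{-C_1\ell_k}\to e^{-C_1\ell_\infty}$ locally uniformly, where $\ell_\infty:\mathcal M\to[0,\infty]$ is continuous. The set $\mathcal U=\{\ell_\infty<\infty\}$ is open and contains $z_\infty$. On it, $\ell_k\to\ell_\infty$ locally uniformly, with locally uniform Lipschitz bounds.

### Step 3. The soliton equations hold on $\mathcal U$

By Lemma 2.3(a), for $0<s_1<s_2$,
$$m_k\big(M\times(s_1,s_2)\big)\le V(\tau_ks_1)-V(\tau_ks_2)\to0 .$$
So $\ell_\infty$ satisfies (2.5) with equality on $\mathcal U$, and it is smooth there.

To pass (2.4) to the limit we use Ye's argument [Y2, §2]. Work on a relatively compact product region in $\mathcal U$, with constants depending on the region. Put $f_k=\ell_k-\ell_\infty$ and $\varepsilon_k=\sup|f_k|\to0$. By (2.6), $\Delta f_k\le C$ weakly. Test this with $\chi(\varepsilon_k-f_k)$, where $\chi\ge0$ is a cutoff:
$$\iint\chi|\nabla f_k|^2\le\iint(\varepsilon_k-f_k)\big(C\chi+|\nabla\chi||\nabla f_k|\big)\to0 .$$
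So the gradients converge in $L^2_{loc}$, and (2.4) passes to the limit. By Lemma 2.2, (2.8) holds on $\mathcal U$.

### Step 4. The limit is a complete flow on $(0,\infty)$

By (2.8), $|d\ell_\infty|_G\le\sqrt{\ell_\infty}+\ell_\infty$ on $\mathcal U$. So $\ell_\infty$ cannot become infinite along a curve of finite $G$-length. Hence $\mathcal U=\mathcal M$. Everywhere on $\mathcal M$ we now have
$$w\le\frac{1+\ell_\infty}\tau,\qquad|\partial_\tau\ell_\infty|\le\frac{\ell_\infty}\tau,\qquad|\nabla\ell_\infty|^2\le\frac{\ell_\infty}\tau.$$

Follow a trajectory of $\partial_\tau$ while $\tau$ stays in a compact subinterval of $(0,\infty)$. The second inequality bounds $\ell_\infty$ along it, and the first then bounds its $G$-speed $w$. Since $G$ is complete, every trajectory exists for all $\tau\in(0,\infty)$. Therefore $\mathcal M=M_\infty\times(0,\infty)$, where $M_\infty=\{\tau=1\}$ is connected.

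In the same way, the third and first inequalities show that a curve of finite $g(\tau)$-length in a slice has finite $G$-length. So every $g_\infty(\tau)$ is complete. Applying (4.4) with $\tau_*=1$ on an exhaustion gives the asserted pointed smooth convergence.

### Step 5. Reduced volume and nonflatness

Fix $\tau$. By Lemma 2.3(b), $\int_{\{\ell_k>A\}}v_k\le n/A$. The numbers $\ell_k(x_k,\tau)$ are bounded, so by (4.2) the sets $\{\ell_k(\cdot,\tau)\le A\}$ lie within bounded distance of $x_k$. Hence no mass is lost:
$$\int_{M_\infty}(4\pi\tau)^{-n/2}e^{-\ell_\infty}=\lim_{s\to\infty}V(s).$$

The right side does not depend on the sequence. To bound it below, take $x_k$ to be minimum points, so that $\ell_\infty(x_\infty,1)\le n/2$. By (2.8), $\ell_\infty$ and $R$ are at most $C(n)$ on $B_1(x_\infty,1)$. By (4.1) and noncollapsing, this ball has volume at least $c$. So the integral is at least $c(n,\kappa,\Lambda)$.

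Finally, suppose some $g_\infty(\tau)$ is flat. By (2.8) it is Euclidean, with $\ell_\infty=|x-x_0|^2/4\tau$. Then $\lim V=1$, so $V\equiv1$. By Lemma 2.3(c) the original flow is flat, contrary to hypothesis. ∎

## 5. Proofs of the corollaries

*Proof of Corollary C.* Each condition defines a closed cone of algebraic curvature tensors. On that cone, $R$ is a positive multiple of the average of the curvatures assumed to be nonnegative. So $R=0$ forces all those curvatures to vanish.

This implies $Rm=0$. For sectional and holomorphic sectional curvature this is classical. For isotropic curvature, changing the sign of one frame vector gives
$$(K_{13}+K_{23})+(K_{14}+K_{24})=0$$
for every orthonormal four-frame. Use this for the three pairs among $e_3,e_4,e_5$. It follows that $K_{13}+K_{23}=0$ for every orthonormal triple. Repeating the argument with three vectors orthogonal to $e_3$ gives $K=0$.

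By compactness of the unit sphere, $|Rm|\le\Lambda(n)R$ on each cone. Now apply Theorem A, Theorem B with $b=0$, and Shi's estimates. ∎

*Proof of Corollary D.* (a) We use [CMZ, Corollary 1.2 and Theorem 1.4]. They state that
$$\inf_\tau\nu(g(\tau))=\log\lim_{s\to\infty}V(s)$$
for an ancient flow with bounded curvature on compact time intervals, provided that some blow-down sequence, centred at points with $\ell\le n/2$, converges smoothly to a complete flow for $\tau\in[1,2]$. Theorem A supplies both this hypothesis and the lower bound for $\lim V$.

(b) Let $\tau'>\tau$. Since $R\ge0$, the volume form is nondecreasing in $\tau$. By (2.2) and the curvature bound, $d_{\tau'}\le d_\tau+C(\tau,\tau')$. So the asymptotic volume ratio is nondecreasing in $\tau$.

If it were positive at some time, Bishop–Gromov comparison would give the soliton of Theorem A a positive asymptotic volume ratio. But a complete nonflat gradient shrinking soliton with $Ric\ge0$ has asymptotic volume ratio zero [CN]. ∎
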